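\documentclass[11pt]{amsart}
\usepackage[a4paper,hmargin=3cm,vmargin=3.3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{introtheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\osc}{osc}

\title[Reflection principle for maximal hypersurfaces]{Reflection principle and lightlike line segments for maximal hypersurfaces of any dimension}
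\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A maximal surface in the Lorentz-Minkowski 3-space extends real analytically, by a point symmetry, through a shrinking singularity and across a lightlike line segment joining two such singularities. Both principles rest on isothermal coordinates, which are not available in higher dimensions.

We prove that the first principle holds in $\LL^{n+1}$ for every $n$, and deduce that the isolated singularities of maximal hypersurfaces are classified by the positive real analytic functions on $S^{n-1}$. The second principle fails for every $n\geq3$. Across a compact lightlike line segment, a maximal hypersurface has a universal second order expansion and is of class $C^{2,\gamma}$ with $\gamma=(\sqrt{n^2+12}-n)/2$, and this exponent is optimal. As an application, we construct real analytic maximal hypersurfaces with singularities and $n+1$ independent periods.
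\end{abstract}

\maketitle

\section{Introduction}

The singularities of maximal surfaces in $\LL^3$ are well understood, because the coordinate functions are harmonic in an isothermal parameter. At a conelike, or shrinking, singularity a curve of the parameter domain is mapped to one point, and the Schwarz reflection principle continues the surface by the symmetry at that point; see Kobayashi \cite{Ko}, Fern\'andez-L\'opez-Souam \cite{FLS} and Kim-Yang \cite{KY}. Power series expansions at such points were given by Klyachin \cite{Kl}, and G\'alvez-Jim\'enez-Mira \cite{GJM} classified the isolated singularities in $\LL^3$, even for analytic prescribed mean curvature. Akamine and Fujino \cite{AF} found a second reflection principle. By blowing up a boundary point of the parameter domain, they continued a maximal surface across a lightlike line segment which joins two shrinking singularities.

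Much less is known about maximal hypersurfaces in $\LL^{n+1}$ for $n\geq3$, that is, about graphs of solutions of
\begin{equation}\label{eq:max}
\dv\frac{Du}{\sqrt{1-|Du|^2}}=0,\qquad |Du|<1 .
\end{equation}
For $n=3$ this is also the equation of Born-Infeld electrostatics, in which isolated singularities are point charges. Ecker \cite{E} proved in 1986 that the graph is asymptotic to a light cone at a non-removable isolated singularity (see also Bartnik \cite{B2}), and Klyachin and Miklyukov \cite{KM1,KM2} studied its deviation from the cone. For recent constructions with several singularities see \cite{CWZ}. Lightlike line segments are the other obstruction to regularity in the theory of Bartnik and Simon \cite{BS}. Integrability conditions on the mean curvature which exclude them were obtained by Byeon-Ikoma-Malchiodi-Mari \cite{BIMM} and De Filippis-Mingione \cite{DM}, while the behavior near such a segment is described in \cite{BIMM} as mostly open. To our knowledge, neither part of the following question has been answered for any $n\ge3$.

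\begin{question}\label{q:1}
Do the reflection principles for shrinking singularities and for lightlike line segments hold for maximal hypersurfaces in $\LL^{n+1}$?
\end{question}

We answer both parts. Let $O\subset S^{n-1}$ be open, and let $u$ solve \eqref{eq:max} on the sector $\{r\omega\mid 0<r<r_*,\ \omega\in O\}$. We call the origin a \emph{shrinking singularity in the directions $O$} if
\begin{equation}\label{eq:shrink}
\lim_{r\to0}u(r\omega)/r=1\qquad\text{for every }\omega\in O .
\end{equation}
The same term is used after a translation or a change of the sign of $u$. No assumption is made on the derivatives of $u$ or on the sides of the sector.

\begin{introtheorem}[Reflection principle]\label{thm:1}
Let $n\geq2$ and assume \eqref{eq:shrink}. Then there is a positive real analytic function $\Phi$ on a neighborhood of $\{0\}\times O$ in $\R\times O$ such that
\[
u(r\omega)=r-r^{2n-1}\Phi(r^{2n-2},\omega)
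\]
for small $r>0$. Hence $X(r,\omega)=(r\omega,u(r\omega))$ extends real analytically across $r=0$, and the extension satisfies $X(-r,\omega)=-X(r,\omega)$.
\end{introtheorem}

\begin{introtheorem}[Classification of isolated singularities]\label{thm:2}
Let $n\geq 2$. Up to sign and an additive constant, each germ of a solution of \eqref{eq:max} with a non-removable isolated singularity at $0\in\R^n$ satisfies \eqref{eq:shrink} with $O=S^{n-1}$. The germs normalized in this way correspond bijectively to the positive real analytic functions on $S^{n-1}$, through the flux density
\[
\omega\longmapsto\lim_{r\to0}\frac{r^{n-1}u_r}{\sqrt{1-|Du|^2}}(r\omega).
\]
\end{introtheorem}

For lightlike line segments the answer depends on the dimension. Put
\begin{equation}\label{eq:gamma}
\gamma=\frac{\sqrt{n^2+12}-n}{2},\qquad\text{so that}\quad \gamma^2+n\gamma=3 .
\end{equation}
Then $\gamma=1$ for $n=2$, and $\gamma\in(0,1)$ is irrational for every $n\geq3$.

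\begin{introtheorem}[Optimal regularity along lightlike line segments]\label{thm:3}
Let $\Sigma\subset\LL^{n+1}$ be a continuous graph over an open set, which is maximal outside finitely many points and compact lightlike line segments contained in $\Sigma$. Let $L\subset\Sigma$ be an inextendible lightlike line segment. Then the endpoints of $L$ are shrinking singularities, $\Sigma$ is of class $C^{2,\gamma}$ near the interior of $L$, and its $2$-jet there is determined by $L$ alone. For every $n$ the exponent $\gamma$ is optimal.
\end{introtheorem}

The precise form is Theorem \ref{thm:segment}. It shows that, for $n\geq 3$, there is in general no real analytic parametrization near $L$ (Remark \ref{rem:fail}). Together, the three theorems apply to all singular points of the Born-Infeld potential of finitely many point charges (Section \ref{sec:5}).

The paper is arranged as follows. In Section \ref{sec:2} we prove Theorems \ref{thm:1} and \ref{thm:2}. The role of the conformal structure is taken over by blow-ups which combine a dilation with a Lorentz boost. In Section \ref{sec:3} another blow-up of this kind gives Theorem \ref{thm:3}. Periodic examples are constructed in Section \ref{sec:4}, and Section \ref{sec:5} contains the application to point charges and a problem. Two linear lemmas are proved in the appendix.

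\section{Blow-up of shrinking singularities}\label{sec:2}

Throughout, $m=n-1\geq1$. Points of $\LL^{n+1}$ are written $X=(\xi,t)$ with $\xi=(x,\xi_n)\in\R^m\times\R$, and the metric is $|d\xi|^2-dt^2$. A smooth solution of \eqref{eq:max} is called \emph{maximal}; it is real analytic by ellipticity. The letters $c,C$ denote positive constants.

\subsection{Limits of maximal graphs and barriers.}
The graph of a $1$-Lipschitz function on a convex set is \emph{achronal}: no two of its points are timelike separated. If two of its points are lightlike separated, it contains the segment joining them. The \emph{entire achronal graphs}, that is, the graphs of $1$-Lipschitz functions on $\R^n$, are the achronal sets which meet every timelike line. This class is therefore preserved by the homotheties of $\LL^{n+1}$. Every sequence of such graphs through the origin has a locally uniformly convergent subsequence. We use three known results.

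\begin{fact}[{\cite[Proposition 1.1 and Corollary 4.2]{BS}}]\label{fact:BS}
Let $\Omega\subset\R^n$ be bounded and open, and let $u^*$ be $1$-Lipschitz on $\R^n$. Among the $1$-Lipschitz functions equal to $u^*$ outside $\Omega$, there is a unique maximizer of $\int_\Omega\sqrt{1-|Du|^2}$. It is maximal in $\Omega$ outside the open segments in $\Omega$ with endpoints $a,b\in\partial\Omega$ such that $|u^*(a)-u^*(b)|=|a-b|$.
\end{fact}

\begin{fact}[{\cite[Lemma 1.3 and Theorem 3.2]{BS}, \cite[Section 3]{B1}}]\label{fact:limit}
Let maximal functions $u_j$ converge to $u$ locally uniformly on an open set $\Omega$.
\begin{enumerate}
\item[(a)] A lightlike line segment in the graph of $u$ extends within the graph in both directions, as long as its projection stays in $\Omega$.
\item[(b)] If no such segment contains $(\xi,u(\xi))$, then $u$ is maximal near $\xi$, and $u_j\to u$ smoothly near $\xi$.
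\end{enumerate}
\end{fact}

\noindent Part (b) is the interior gradient estimate of \cite{B1}, applied with the Lorentzian distance from a point slightly below $(\xi,u(\xi))$ as time function, followed by elliptic regularity.

\begin{fact}[\cite{E}]\label{fact:E}
Let $u$ be maximal on a punctured ball about $0$, extended continuously to $0$. Then either $u$ is maximal on the whole ball, or $(u(\xi)-u(0))/|\xi|$ tends to $1$, or to $-1$, as $\xi\to0$.
\end{fact}

We use the null coordinates $p=(t+\xi_n)/2$ and $q=t-\xi_n$, in which
\[
\sigma:=\langle X,X\rangle=|x|^2-2pq .
\]
A spacelike hypersurface is transversal to null lines, so it is locally a graph $q=U(p,x)$. Such a graph is spacelike if and only if $B:=-2U_p-|\nabla U|^2>0$, where $\nabla=\nabla_x$. Its area element is $\sqrt B\,dp\,dx$, so it is maximal if and only if $\cA[U]=0$, where
\begin{equation}\label{eq:A}
\begin{aligned}
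\cA[U]&=B\Delta U-\tfrac12(\partial_p+\nabla U\cdot\nabla)B\\
&=U_{pp}+2\nabla U\cdot\nabla U_p+\nabla^2U(\nabla U,\nabla U)+B\Delta U .
\end{aligned}
\end{equation}
This form of the equation is familiar from the theory of relativistic membranes \cite{BH}. It is elliptic where $B>0$. Comparing Hessians at a point where two gradients agree, we obtain the following.

\begin{lemma}\label{lem:touch}
Let $\Sigma$ be a maximal hypersurface and $W(p,x)$ a $C^2$-function. At a local minimum (resp.\ maximum) of $(q-W)|_\Sigma$ we have $\cA[W]\leq0$ (resp.\ $\cA[W]\geq0$). The same holds with the roles of $p$ and $q$ exchanged.
\end{lemma}

For $W=\frac12\alpha(p)|x|^2-\beta(p)$ and $k=-\alpha'-\alpha^2$, we have $B=2\beta'+k|x|^2$ and
\begin{equation}\label{eq:quad}
\cA[W]=(2m\alpha\beta'-\beta'')+\big((m-1)\alpha k-\tfrac12k'\big)|x|^2 .
\end{equation}
For $M>0$ and $0<\eta\leq1/4$, define
\[
W_\eta=(1-\eta)\frac{|x|^2}{2p}-Mp^2,\qquad
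W_\pm=(1\mp\sqrt p)\frac{|x|^2}{2p}-M\int_0^p\tau^{2m}e^{\mp5m\sqrt\tau}\,d\tau .
\]
For $W_\eta$, the first term of \eqref{eq:quad} is $2M(2m(1-\eta)-1)$ and $k=\eta(1-\eta)p^{-2}$. For $W_\pm$, the first term is $\pm\frac m2p^{-1/2}\beta'$ and $k=\pm\frac32p^{-3/2}-p^{-1}$. Hence
\begin{equation}\label{eq:barriers}
\cA[W_\eta]>0,\qquad \cA[W_+]>0,\qquad \cA[W_-]<0\qquad(0<p<1).
\end{equation}

\subsection{The order of contact with the light cone.}
From now until the proof of Theorem \ref{thm:1} is complete, $u$ satisfies \eqref{eq:shrink} and $\Sigma$ is its graph. Define $V$ by
\[
u(r\omega)=r-r^{2m+1}V(s,\omega),\qquad s=r^m .
\]
Then $V>0$, because $u_r<1$. When applied to $V$, the operators $\nabla,\dv,\Delta$ refer to the round metric $g$ of $S^m$. Put
\[
P=(2m+1)V+msV_s,\qquad H=1-s^2P,\qquad Q=2P-s^2P^2-s^2|\nabla V|^2 .
\]
Then $u_r=H$ and $1-|Du|^2=s^2Q$, and \eqref{eq:max} becomes
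\[
\dv\frac{\nabla V}{\sqrt Q}-\frac ms\,\partial_s\frac{H}{\sqrt Q}=0 .
\]
After multiplication by $Q^{3/2}$ this reads $\cF_g(V)=0$, where $b=3+1/m$ and
\begin{equation}\label{eq:F}
\begin{aligned}
\cF_g(V)={}&m^2(1-s^4|\nabla V|^2)\Big(V_{ss}+\frac bsV_s\Big)-2msH\,\nabla V\cdot\nabla V_s+Q\Delta V\\
&+s^2\nabla^2V(\nabla V,\nabla V)-(3m+1)H|\nabla V|^2+mP(2Q-HP).
\end{aligned}
\end{equation}
Since $1-s^4|\nabla V|^2=H^2+s^2Q$, the principal symbol at a covector $(\tau,\zeta)$ is
\begin{equation}\label{eq:symbol}
(mH\tau-s\nabla V\cdot\zeta)^2+Q(m^2s^2\tau^2+|\zeta|^2).
\end{equation}

\begin{lemma}\label{lem:C0}
For each compact $K\subset O$, we have $c\leq V\leq C$ for $\omega\in K$ and small $s$.
\end{lemma}

\begin{proof}
Choose $d\in(0,\pi/4]$ so that the closed caps of radius $d$ centered in $K$ lie in $O$. Rotate a given $\omega_0\in K$ to $e_n$, and let $G$ be the part of $\Sigma$ over $\{0<r\leq r_0,\ {\rm dist}(\omega,e_n)\leq d\}$. All choices below are uniform in $\omega_0$. For small $r_0$ we have $r/2\leq p\leq r$ on $G$, and $\sigma=r^2-u^2$ is comparable to $r^{2m+2}V$. On the lateral boundary of $G$, $|x|=r\sin d$. Each of our barriers has the form $W=(1-e)|x|^2/(2p)-\beta$, and
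\[
2p(q-W)=e|x|^2+2p\beta-\sigma .
\]
In particular $q-W\to0$ at the vertex of $G$.

First take $W=W_{1/4}$. The convergence in \eqref{eq:shrink} is locally uniform since $|Du|<1$, so $\sigma=o(r^2)$. Thus $q\geq W$ on the lateral boundary if $r_0$ is small, and on $\{r=r_0\}$ if $M$ is large. By Lemma \ref{lem:touch} and \eqref{eq:barriers}, $q\geq W$ on $G$. At $x=0$ this gives $\sigma\leq Cr^3$. Since $K$ was arbitrary, this bound holds locally uniformly in $O$.

Next take $W=W_+$. For small $r_0$ we now have $\sigma\leq Cr^3\leq\sqrt p\,|x|^2$ on the lateral boundary. The same argument gives $\sigma\leq 2p\beta\leq Cr^{2m+2}$ at $x=0$.

Finally take $W=W_-$ with $M$ small. Then $2p\beta\leq\sqrt p\,|x|^2$ on the lateral boundary and $2p\beta\leq\sigma$ on $\{r=r_0\}$. Hence $q\leq W$ on $G$, and $\sigma\geq2p\beta\geq cr^{2m+2}$ at $x=0$.
\end{proof}

In the rest of this section, $y$ denotes local analytic coordinates on $S^m$, and $D^j$ applied to a function of $(s,y)$ denotes its derivatives of order $j$ in these variables.

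\begin{lemma}\label{lem:scaled}
Locally uniformly in $O$, for small $s$, we have $Q\geq c$ and $s^j|D^jV|\leq C_j$ for all $j\geq0$.
\end{lemma}

\begin{proof}
It suffices to obtain the bounds along a subsequence of any sequence $(r_i,\omega_i)$ with $r_i\to0$ and $\omega_i$ in a compact subset of $O$. Rotate $\omega_i$ to $e_n$, and extend the piece $G$ of the preceding proof to an entire achronal graph. Let $\Sigma_i$ be its image under the homothety
\[
T_i(p,x,q)=\big(p/r_i,\ x/r_i^{m+1},\ q/r_i^{2m+1}\big).
\]
We may assume $\Sigma_i\to\Sigma_\infty$. As $T_i^{-1}(p,x,q)=r_i(p,r_i^mx,r_i^{2m}q)$, the part of $\Sigma_i$ in a given compact subset of $\{p>0\}$ comes from the interior of $G$ for large $i$. So Fact \ref{fact:limit} applies to $\Sigma_\infty\cap\{p>0\}$, and by Lemma \ref{lem:C0} this set satisfies
\begin{equation}\label{eq:trap}
cp^{2m+2}\leq\sigma\leq Cp^{2m+2}.
\end{equation}
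A lightlike line segment in it would extend as long as $p>0$. Along a null line, $p$ and $\sigma$ are affine functions. If $p$ is not constant, \eqref{eq:trap} fails as $p\to\infty$. If $p$ is constant, the line is parallel to the $q$-axis and $\sigma$ is unbounded on it, so \eqref{eq:trap} fails again. Hence $\Sigma_\infty\cap\{p>0\}$ is maximal, and the convergence there is smooth.

Let $\Psi_i(\rho,y,w)=T_i(r\omega,\,r-r^{2m+1}w)$, where $r=r_i\rho$ and $\omega=\big(r_i^my,\sqrt{1-r_i^{2m}|y|^2}\big)$. In the coordinates $(p,x,q)$, these maps converge smoothly on compact subsets of $\{\rho>0\}$ to the diffeomorphism
\[
(\rho,y,w)\longmapsto\big(\rho,\ \rho y,\ \tfrac12\rho|y|^2-\rho^{2m+1}w\big).
\]
It maps the $w$-lines to null lines, which are transversal to $\Sigma_\infty$. Now $\Psi_i^{-1}(\Sigma_i)$ is the graph of the bounded function $V$, written in the variables $(\rho,y)$. By the implicit function theorem these functions converge smoothly near $(1,0)$, which gives the derivative bounds. Moreover $Q(r_i^m,\omega_i)$ converges to the value of $B$ for $\Sigma_\infty$ at the limit point, and this is positive.
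\end{proof}

\subsection{Analyticity in the angular variables.}
We consider linear operators $\cL=a^{ij}\partial_i\partial_j+s^{-1}b^i\partial_i$, where $0\leq i,j\leq m$ and $\partial_0=\partial_s$, with continuous coefficients satisfying
\begin{equation}\label{eq:class}
\Lambda_0^{-1}\leq(a^{ij})\leq\Lambda_0,\qquad |b^i|\leq\Lambda_0,\qquad b^0\geq2a^{00}.
\end{equation}
Let $\BB_\rho\subset\R^m$ be the ball of radius $\rho$ about $0$, and put $Z_\rho=(0,\rho)\times\BB_\rho$.

\begin{lemma}\label{lem:holder}
There is $\nu_0=\nu_0(m,\Lambda_0)\in(0,1)$ with the following property. If $0<\nu\leq\nu_0$, $\phi\in C^2(Z_1)$ is bounded and $|\cL\phi|\leq As^{\nu-2}$, then
\[
\osc_{Z_\rho}\phi\leq C(m,\Lambda_0,\nu)\,\rho^\nu\,(\sup|\phi|+A)\qquad(0<\rho\leq1).
\]
\end{lemma}

Let $\mathbb T=\R^m/10\mathbb Z^m$ and $0<s_0\leq1$. For functions on $(0,s_0]\times\mathbb T$, set
\[
\|\phi\|_{k,\mu}=\sup_{(s,y)}s^{-\mu}\,\|\phi(s\,\cdot\,,\,y+s\,\cdot\,)\|_{C^{k,1/2}([1/2,1]\times\overline\BB_1)} .
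\]
Let $Y$ be the Banach space with norm $\|\cdot\|_{0,\nu-2}$, and $E$ the Banach space with norm $\sup|\phi|+\|D\phi\|_{1,\nu-1}$. On $E_0=\{\phi\in E\mid\phi(s_0,\cdot)=0\}$ we use the norm $\|\phi\|_{E_0}=\|D\phi\|_{1,\nu-1}$. With constants independent of $s_0$,
\begin{equation}\label{eq:norms}
\begin{gathered}
\|\phi\psi\|_{0,\mu+\mu'}\leq C\|\phi\|_{0,\mu}\|\psi\|_{0,\mu'},\qquad
\|\phi\|_{0,\nu}\leq s_0^\nu\|\phi\|_{0,2\nu},\\
\|\phi\|_{0,0}\leq Cs_0^\nu\|\phi\|_{E_0}\quad(\phi\in E_0).
\end{gathered}
\end{equation}
The last inequality follows by integrating $\phi_s$ from $s_0$.

\begin{lemma}\label{lem:iso}
Assume \eqref{eq:class} on $(0,s_0]\times\mathbb T$, together with $\|a^{ij}\|_{0,0},\|b^i\|_{0,0}\leq\Lambda_0$ and $0<\nu\leq\nu_0$. Then $\cL\colon E_0\to Y$ is an isomorphism, and the norm of its inverse is bounded independently of $s_0$.
\end{lemma}

\noindent These two lemmas are proved in Appendix \ref{app}. The next proof uses the parameter trick of Angenent \cite{An}, localized as in \cite{EPS}.

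\begin{proposition}\label{prop:tangential}
Near each point of $O$ and for small $s$, the function $V(s,\cdot)$ extends holomorphically to a polydisc in $\mathbb C^m$ which does not depend on $s$. The extension is $C^2$ in $s>0$ and satisfies $|V|\leq C$ and $|V_s|\leq Cs^{\nu-1}$ for some $\nu>0$.
\end{proposition}

\begin{proof}
Take an analytic chart of $O$ which is centered at the given point and contains $\overline\BB_4$. By Lemma \ref{lem:scaled} and \eqref{eq:symbol}, for small $s$ the equation $\cF_g(V)=0$ can be read as $\cL V=-mP(2Q-HP)$ with $\cL$ as in \eqref{eq:class}. Here $b^0/a^{00}=b>2$, and $|\nabla V|^2=s^{-1}(s\nabla V)\cdot\nabla V$ is counted as a first order term. The coefficients $a^{ij},b^i$ and the right hand side obey the same derivative bounds as $V$. Lemma \ref{lem:holder} and the rescaled interior Schauder estimates give a $\nu>0$ such that
\begin{equation}\label{eq:improved}
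|D^jV|\leq C_js^{2\nu-j}\qquad(j\geq1,\ y\in\BB_3).
\end{equation}
We are free to decrease $\nu$. Using cutoff functions of $y$, we modify $g$ and $V$ outside $\BB_2$ so that $g$ is a smooth metric on $\mathbb T$, and $V$ satisfies $c\leq V\leq C$ and \eqref{eq:improved} on $(0,s_0]\times\mathbb T$. Then $V\in E$, and $h:=\cF_g(V)$ vanishes over $\BB_2$.

Inspection of \eqref{eq:F} shows that, for any function $w$,
\[
\cF_g(w)=m^2\Big(w_{ss}+\frac bsw_s\Big)+(4m+2)\,w\,g^{kl}w_{kl}+s^{-2}\mathcal R(w).
\]
Here $\mathcal R(w)$ is a polynomial in $w,\ s,\ sDw,\ s^2D^2w$, and each of its monomials contains at least two factors from $s,\ sDw,\ s^2D^2w$. Its coefficients are polynomials in the $g^{kl}$ and the Christoffel symbols. For $w\in E$, each such factor has finite $\|\cdot\|_{0,\nu}$-norm. By \eqref{eq:norms}, $\cF_g\colon E\to Y$ is a continuous polynomial map, which depends analytically on $g\in C^3$. Put
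\[
\cL_0=m^2\Big(\partial_s^2+\frac bs\partial_s\Big)+(4m+2)Vg^{kl}\partial_k\partial_l .
\]
For $\phi\in E_0$ we have $\cF_g'(V)\phi-\cL_0\phi=(4m+2)\phi\,g^{kl}V_{kl}+s^{-2}\mathcal R'(V)\phi$. By \eqref{eq:norms}, its $Y$-norm is at most $Cs_0^\nu\|\phi\|_{E_0}$. Fix $\nu$ so that Lemma \ref{lem:iso} applies to $\cL_0$, and then fix $s_0$ so small that $\cF_g'(V)\colon E_0\to Y$ is an isomorphism.

Take $\chi\in C_c^\infty(\BB_2)$ with $\chi(0)=1$. For small $\zeta\in\R^m$, let $g_\zeta$ and $V_\zeta$ be the pullbacks of $g$ and $V$ by the diffeomorphism $y\mapsto y+\chi(y)\zeta$ of $\mathbb T$. This diffeomorphism is supported in $\BB_2$, where $h=0$. Therefore
\[
\cF_{g_\zeta}(v_\zeta+\phi_\zeta)=h,\qquad\text{where}\quad v_\zeta=V_\zeta(s_0,\cdot),\quad\phi_\zeta=V_\zeta-v_\zeta\in E_0 .
\]
Since $g$ and $V(s_0,\cdot)$ are analytic on $\BB_2$, the maps $\zeta\mapsto g_\zeta$ and $\zeta\mapsto v_\zeta$ are analytic with values in $C^3(\mathbb T)$, and $C^3(\mathbb T)$ embeds in $E$. Moreover $\phi_\zeta\to\phi_0$ in $E_0$ as $\zeta\to0$. Indeed, by \eqref{eq:improved} the region $s\leq\varepsilon$ contributes at most $C\varepsilon^\nu$ to $\|D(V_\zeta-V)\|_{1,\nu-1}$, and on $s\geq\varepsilon/2$ the convergence is smooth.

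By the analytic implicit function theorem and its uniqueness statement, $\zeta\mapsto V_\zeta\in E$ is analytic near $0$. Since $V_\zeta(s,0)=V(s,\zeta)$, the power series of this map, evaluated at $y=0$, is the required extension.
\end{proof}

\subsection{Reflection principle and classification.}
By \eqref{eq:F}, the equation $\cF_g(V)=0$ has the Fuchsian form
\begin{equation}\label{eq:fuchs}
V_{ss}+\frac bsV_s=\mathcal G\big(s^2,y,V,sV_s,\partial_yV,s\partial_yV_s,\partial_y^2V\big),
\end{equation}
where $\mathcal G$ is a polynomial with coefficients analytic in $y$, divided by $1-s^4|\nabla V|^2$. The following lemma is of the type studied by Baouendi and Goulaouic \cite{BG}; we give a direct proof.

\begin{lemma}\label{lem:CK}
Let $V_0(y)$ be analytic near $0$. Then \eqref{eq:fuchs} has a solution $V^*$ which is analytic in $(s^2,y)$ near $(0,0)$ and satisfies $V^*(0,\cdot)=V_0$. Every solution $V$ with the properties in Proposition \ref{prop:tangential} and with $V(0+,\cdot)=V_0$ coincides with $V^*$ for small $s>0$ and small $y$.
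\end{lemma}

\begin{proof}
Substitute $V_0+w$ with $w=\sum_{k\geq2}w_k(y)s^k$. Then $k(k-1+b)w_k$ is the coefficient of $s^{k-2}$ on the right hand side, which involves only the $w_j$ with $j\leq k-2$. This determines a formal solution, and it is even in $s$. Expand the right hand side as a convergent power series in $s,y,w,w_s,\partial_yw,\partial_yw_s,\partial_y^2w$, and let $\mathcal G^*$ be obtained by taking the absolute values of the coefficients. The Cauchy-Kovalevskaya theorem gives an analytic solution of $w_{ss}=\mathcal G^*$ with zero Cauchy data. As $k(k-1+b)\geq k(k-1)$, induction on $k$ shows that it majorizes the formal solution. Hence the latter converges.

For uniqueness put $w=V-V^*$. By the identity theorem, \eqref{eq:fuchs} holds for complex $y$. On a smaller polydisc all arguments of $\mathcal G$ are bounded, so for small $s$,
\begin{equation}\label{eq:diff}
|(s^bw_s)_s|\leq Cs^b\big(|w|+|\partial_yw|+|\partial_y^2w|+s|w_s|+s|\partial_yw_s|\big).
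\end{equation}
Also $w\to0$ and $s^bw_s\to0$ as $s\to0$. Let $d=d(y)\leq1$ be the distance to the boundary of the polydisc in the maximum norm. We claim that, for suitable constants $A$ and $C_1$,
\[
|w|+\frac{s|w_s|}{k+1}\leq A(C_1s/d)^{2k}\qquad(k=0,1,2,\dots).
\]
The case $k=0$ fixes $A$. Assume the claim for $k$. Cauchy's estimates on polydiscs of radius $d/(k+2)$ bound the right hand side of \eqref{eq:diff} by $C_2s^b(k+1)^2d^{-2}A(C_1s/d)^{2k}$, with $C_2$ independent of $k$ and $C_1$. Integrating twice from $0$, we see that both $s|w_s|/(k+1)$ and $|w|$ are at most $C_2(s/d)^2A(C_1s/d)^{2k}$. So the claim follows with $C_1^2=2C_2$. Letting $k\to\infty$, we get $w=0$ for $s<d/C_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
By Proposition \ref{prop:tangential}, $V(s,\cdot)$ converges uniformly on a polydisc to a holomorphic function $V_0$ as $s\to0$. It is positive at real points by Lemma \ref{lem:C0}. By Lemma \ref{lem:CK}, $V=\Phi(s^2,\omega)$ with $\Phi$ analytic near each point of $\{0\}\times O$. These local functions agree on overlaps by analyticity, and $s^2=r^{2n-2}$. The resulting formula for $X$ is odd in $r$.
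\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
The first assertion is Fact \ref{fact:E}. By Theorem \ref{thm:1} the flux density exists and equals
\[
\lim_{s\to0}H/\sqrt Q=\big((4n-2)V_0\big)^{-1/2},
\]
which is positive and analytic. It determines $V_0$, and hence the germ, by Lemma \ref{lem:CK}.

Conversely, let $V_0>0$ be analytic on $S^m$. The local solutions given by Lemma \ref{lem:CK} agree on overlaps for small $s$, by uniqueness. By compactness they define a solution $V$ on $(-\varepsilon,\varepsilon)\times S^m$. For small $s$ we have $Q>0$. Hence $u=r-r^{2m+1}V$ is maximal on a punctured ball and satisfies \eqref{eq:shrink}.
\end{proof}

\section{Blow-up of lightlike line segments}\label{sec:3}

Let $f$ be the solution of
\[
f''=-mf^{2m-1},\qquad f(0)=0,\quad f'(0)=1 ,
\]
so that $f'^2+f^{2m}=1$. It is positive on $(0,\ell)$ and vanishes at $\ell=2\int_0^1(1-\tau^{2m})^{-1/2}d\tau$. For $n=2$ it is the sine, and for $n=3$ the lemniscatic sine. After an isometry of $\R^n$, a vertical translation and a dilation, any compact lightlike line segment takes the form
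\[
L=\{x=0,\ q=0,\ 0\leq p\leq\ell\}.
\]
Its projection to $\R^n$ is $I=\{x=0,\ 0\leq\xi_n\leq\ell\}$.

\begin{theorem}\label{thm:segment}
Let $\Omega\subset\R^n$ be open and let $\Sigma$ be the graph of $u\in C(\Omega)$. Assume that $u$ is maximal outside a finite union $S\subset\Omega$ of points and compact segments, and that the graph over each of these segments is a lightlike line segment. Assume that $L\subset\Sigma$, and that $L$ lies in no longer lightlike line segment of $\Sigma$.
\begin{enumerate}
\item[(i)] The function $u$ is of class $C^{2,\gamma}$ near each interior point of $I$. Locally uniformly for $0<\xi_n<\ell$,
\begin{equation}\label{eq:expansion}
u(x,\xi_n)=\xi_n+\frac{f'(\xi_n)}{2f(\xi_n)}|x|^2+O(|x|^{2+\gamma}).
\end{equation}
\item[(ii)] Each endpoint of $L$ is a shrinking singularity in all directions other than those of the segments of $S$ issuing from it.
\end{enumerate}
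Moreover, for every $n\geq2$ there is such a function $u$, with $S=I$, for which the remainder in \eqref{eq:expansion} is at least $c|x|^{2+\gamma}$ near each interior point of $I$.
\end{theorem}

\subsection{The model and the uniqueness of the blow-up.}
Put $\alpha=f'/f$ and $N=f'^2+mf^{2m}\geq1$. Then $\alpha'=-N/f^2$, so $\alpha$ maps $(0,\ell)$ decreasingly onto $\R$. Since $-\alpha'-\alpha^2=mf^{2m-2}$, formula \eqref{eq:quad} shows that
\[
q=U_0(p,x):=\tfrac12\alpha(p)|x|^2\qquad(0<p<\ell)
\]
is maximal for $x\neq0$. Solving for $p$, we write this hypersurface as $p=\theta(q,x)$, where
\begin{equation}\label{eq:theta}
2qf(\theta)=|x|^2f'(\theta).
\end{equation}
Set $\theta(q,0)=0$ for $q>0$ and $\theta(q,0)=\ell$ for $q<0$. By \eqref{eq:theta} and the implicit function theorem, $\theta$ is analytic on $\R^n\setminus\{0\}$. It satisfies $\cA[\theta]=0$ and $B\geq0$, where $\cA$ and $B$ are now taken in the variables $(q,x)$. It is invariant under the dilations $\delta_\lambda(q,x)=(\lambda^2q,\lambda x)$. The function $\varrho>0$ defined by
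\[
\varrho^2=\frac{|x|^2}{f(\theta)}=\frac{2q}{f'(\theta)}
\]
is analytic on $\R^n\setminus\{0\}$ and has degree one with respect to $\delta_\lambda$.

We describe $\Sigma$ in the same way. Take a thin convex neighborhood $\Omega'\subset\Omega$ of $I$, meeting only those points and segments of $S$ which meet $I$. Then $u$ is $1$-Lipschitz on $\Omega'$, and we extend its graph over $\Omega'$ to an entire achronal graph $\widehat\Sigma$. Since $L$ is inextendible, $\widehat\Sigma$ meets the $p$-axis only in $L$. The ends of a broken future-directed null path are timelike separated. Hence, apart from subsegments of $L$, the lightlike line segments of $\Sigma$ over $\Omega'$ lie on finitely many rays not parallel to $L$, which issue from the past endpoint of $L$ to the future, or from its future endpoint to the past.

For small $\varepsilon>0$, the points $p=-\varepsilon$ and $p=\ell+\varepsilon$ of the $p$-axis lie strictly below and strictly above $\Sigma$. So for each small $(q,x)\neq0$ there is exactly one value $p=\Pi(q,x)$ in $(-\varepsilon,\ell+\varepsilon)$ with $(p,x,q)\in\Sigma$. The function $\Pi$ is continuous, and its cluster values at $0$ lie in $[0,\ell]$. Thus, as in \cite{AF}, the segment $L$ appears as a point of discontinuity. The other segments project to a finite union $K$ of rays, outside which $\Pi$ is smooth and $\cA[\Pi]=0$. On $K$ we have $\Pi=|x|^2/(2q)$ if $q>0$, and $\Pi=\ell+|x|^2/(2q)$ if $q<0$. Consequently
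\begin{equation}\label{eq:K}
|x|+|\Pi-\theta|\leq C|q|\leq C\varrho^2\qquad\text{on $K$ near }0 .
\end{equation}

\begin{lemma}\label{lem:blowup}
$\Pi-\theta\to0$ as $(q,x)\to0$.
\end{lemma}

\begin{proof}
Suppose that $a:=\limsup(\Pi-\theta)>0$. Choose points $\delta_{\lambda_i}(z_i)$ realizing the upper limit, with $\varrho(z_i)=1$, $z_i\to z$ and $\lambda_i\to0$. Consider the homotheties
\[
T_\lambda(p,x,q)=(p,\ x/\lambda,\ q/\lambda^2).
\]
We may assume $T_{\lambda_i}\widehat\Sigma\to\Sigma_\infty$. Bounded sequences of points of $T_{\lambda_i}\widehat\Sigma$ come from points of $\widehat\Sigma$ which approach $L$. Hence $L\subset\Sigma_\infty\subset\{0\leq p\leq\ell\}$, and $p-\theta\leq a$ on $\Sigma_\infty\setminus L$, with equality at a point over $z$. By \eqref{eq:K} the images of the other segments accumulate only in $\{x=0\}$, so Fact \ref{fact:limit} applies where $x\neq0$.

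At a point of $\Sigma_\infty$ with $x=0$ and $q\neq0$, achronality with the endpoints of $L$ gives $p=0$ if $q>0$, and $p=\ell$ if $q<0$. Thus $p=\theta$ there. It follows that $\Sigma_\infty$ touches the maximal hypersurface $\Gamma=\{p=\theta+a,\ x\neq0\}$ from one side. A lightlike line segment of $\Sigma_\infty$ through a contact point would extend beyond that point in both directions, and would cross the spacelike hypersurface $\Gamma$. So there is none, and $\Sigma_\infty$ is maximal near each contact point. By the strong maximum principle, $\Sigma_\infty$ contains a connected component of $\Gamma$. On this component $p$ takes values close to $\ell+a$, a contradiction. The lower limit is treated in the same way.
\end{proof}

\subsection{The exponent $\gamma$.}
Let $\cJ$ be the linearization of $\cA$ at $\theta$. In this subsection, $f$, $f'$ and $N$ are evaluated at $p=\theta$.

\begin{lemma}\label{lem:J}
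For real numbers $\kappa$ and $j$, the function $\psi=\varrho^\kappa f^{j-\kappa/2}/N$ satisfies, where $x\neq0$,
\[
\cJ\psi=\frac{4\psi}{N^2\varrho^4}\Big[j(j-1-2m)f'^2+m(\kappa^2+n\kappa+2m-2-j)f^{2m}\Big].
\]
\end{lemma}

\begin{proof}
We first linearize at $U_0$ in the variables $(p,x)$. Let $Z=\partial_p+\alpha\,x\cdot\nabla$. The variation of $B$ in the direction $\phi$ is $-2Z\phi$, so the linearization of \eqref{eq:A} is
\[
\cA'\phi=Z^2\phi-2m\alpha Z\phi+mf^{2m-2}\big(|x|^2\Delta\phi-x\cdot\nabla\phi\big).
\]
The function $R=|x|/f$ satisfies $ZR=0$. The operator $|x|^2\Delta-x\cdot\nabla$ multiplies $R^{2+\kappa}$ by $(\kappa+2)(\kappa+m-1)=\kappa^2+n\kappa+2m-2$. Hence $\cA'(R^{2+\kappa}f^j)$ equals $R^{2+\kappa}f^{j-2}$ times the bracket in the statement.

The expression $\langle dF,dF\rangle\,\square F-{\rm Hess}\,F({\rm grad}\,F,{\rm grad}\,F)$ equals $\cA[U]$ for $F=q-U$, and $\cA[\Pi]$ for $F=p-\Pi$. When $F$ is multiplied by a function, its value on $\{F=0\}$ is multiplied by the cube of that function. So if $q=U$ and $p=\Pi$ describe the same hypersurface, then $\cA[U]=(-U_p)^3\cA[\Pi]$. A variation $\psi$ of $\Pi$ corresponds to the variation $-U_p\psi$ of $U$. Since $-\partial_pU_0=NR^2/2$, we obtain $\cJ\psi=(NR^2/2)^{-3}\cA'(NR^2\psi/2)$. The formula follows from $\varrho^2=R^2f$ and $\psi=R^\kappa f^j/N$.
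\end{proof}

For $0<\kappa<2$, put
\[
\psi_\kappa=\varrho^\kappa f^{2m+1-\kappa/2}/N,\qquad \chi_\kappa=\varrho^\kappa/N .
\]
Since $f=|x|^2/\varrho^2$, both are $C^2$ on $\R^n\setminus\{0\}$, and $\psi_\kappa$ vanishes with its first two derivatives on the axis $\{x=0\}$. For $\psi_\kappa$, the bracket in Lemma \ref{lem:J} is $m(\kappa^2+n\kappa-3)f^{2m}$. Thus $\cJ\psi_\gamma=0$ by \eqref{eq:gamma}.

Fix $\kappa=3\gamma/2$. Then $\cJ\psi_\kappa>0$ off the axis. By Lemma \ref{lem:J} with $j=\kappa/2$ and continuity, $\cJ\chi_\kappa<0$ on the axis. The set $\{\varrho=1\}$ is compact, so for small $\varepsilon>0$ the function $\varphi=\varepsilon\chi_\kappa-\psi_\kappa$ satisfies
\[
\cJ\varphi\leq-c\varrho^{\kappa-4}.
\]
Define $\psi^\pm=\psi_\gamma\pm\varphi$. The operator $\cA$ is polynomial, and $\cA[w\circ\delta_\lambda]=\lambda^4\cA[w]\circ\delta_\lambda$. Hence
\[
\cA[\theta+M\psi^\pm]=\pm M\cJ\varphi+O(M^2\varrho^{2\gamma-4})\qquad(\varrho\leq1,\ |M|\leq1).
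\]
As $\kappa<2\gamma$, there is a small Euclidean open ball $\cD\subset\{\varrho<1\}\cup\{0\}$ about $0$ such that, on $\overline\cD\setminus\{0\}$ and for $0<M\leq1$,
\begin{equation}\label{eq:signs}
\cA[\theta+\psi^+]<0,\qquad\cA[\theta-\psi^+]>0,\qquad\cA[\theta+M\psi^-]>0 .
\end{equation}
Where $f$ is small we have $\varphi\geq c\varrho^\kappa$, and elsewhere $\psi_\gamma\geq c\varrho^\gamma$. After shrinking $\cD$, we therefore also have $\psi^+\geq c\varrho^\kappa$ on $\overline\cD\setminus\{0\}$.

\subsection{Regularity along the segment and at its endpoints.}

\begin{proof}[Proof of Theorem \ref{thm:segment} (i)]
Let $\Pi_\lambda=\Pi\circ\delta_\lambda$. By Lemma \ref{lem:blowup} and \eqref{eq:K}, for small $\lambda$ we have $|\Pi_\lambda-\theta|\leq\psi^+$ on $\partial\cD$ and on $\cD\cap\delta_\lambda^{-1}K$. Both sides tend to zero at the origin. By Lemma \ref{lem:touch} and \eqref{eq:signs}, the inequality holds throughout $\cD\setminus\{0\}$. Thus
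\begin{equation}\label{eq:rate}
|\Pi-\theta|\leq C\varrho^\gamma\qquad\text{near }0 .
\end{equation}

Near an interior point of $L$ there is no lightlike line segment of $\Sigma$ parallel to the $q$-axis. Arguing as for $\Pi$, we see that $\Sigma$ is there a continuous graph $q=U(p,x)$ with $U(p,0)=0$. Let $p$ range over a compact subset of $(0,\ell)$, and let $x\neq0$ be small. By Lemma \ref{lem:blowup}, $\theta=\theta(U,x)$ is close to $p=\Pi(U,x)$, so $\varrho$ is comparable to $|x|$. By \eqref{eq:theta},
\begin{equation}\label{eq:UU0}
U-U_0=\tfrac12\big(\alpha(\theta)-\alpha(\Pi)\big)|x|^2 .
\end{equation}
Hence $U-U_0=O(|x|^{2+\gamma})$ by \eqref{eq:rate}.

The rescaled functions $U_\lambda(p,x)=\lambda^{-2}U(p,\lambda x)$, which describe $T_\lambda\widehat\Sigma$, thus satisfy $U_\lambda-U_0=O(\lambda^\gamma)$ locally uniformly in $\{0<p<\ell,\ x\neq0\}$. The limit is spacelike there, so the convergence is smooth by Fact \ref{fact:limit} (b). The difference therefore solves a homogeneous linear elliptic equation with smoothly convergent coefficients, and by Schauder estimates all its derivatives are $O(\lambda^\gamma)$. Scaling back, we get
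\[
|\partial_p^i\partial_x^j(U-U_0)|\leq C_{ij}|x|^{2+\gamma-j}.
\]
These bounds for $i+j\leq3$ show that $U\in C^{2,\gamma}$ across $x=0$. Finally, $t=u$ solves $t-\xi_n=U((t+\xi_n)/2,x)$, and $U_p=0$ on $L$. By the implicit function theorem $u\in C^{2,\gamma}$. Since $p=\xi_n+O(|x|^2)$ on $\Sigma$,
\begin{equation}\label{eq:uU}
u-\xi_n-\tfrac12\alpha(\xi_n)|x|^2=(U-U_0)(p,x)+O(|x|^4),
\end{equation}
which gives \eqref{eq:expansion}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:segment} (ii)]
Applying the point symmetry at the midpoint of $L$ if necessary, we need only treat the origin. Fix $\eta\in(0,1/4]$. By \eqref{eq:theta} there is $\tau>0$ such that $\theta\geq(1-\eta/2)|x|^2/(2q)$ whenever $q>0$ and $|x|^2\leq2\tau q$. By Lemma \ref{lem:blowup} we can choose $q_0$ so that $|\Pi-\theta|\leq\eta\tau/2$ on
\[
G=\{0<q\leq q_0,\ |x|^2\leq2\tau q\}.
\]
Then $\Pi\geq W_\eta(q,x)$ on the lateral boundary of $G$, on $K\cap G$, and, for large $M$, on $\{q=q_0\}$. Also $\liminf(\Pi-W_\eta)\geq0$ at the origin. Lemma \ref{lem:touch} and \eqref{eq:barriers} give the first of the inequalities
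\[
(1-\eta)\frac{|x|^2}{2q}-Mq^2\leq\Pi\leq\frac{|x|^2}{2q}\qquad\text{on }G,
\]
and achronality gives the second. For fixed $(q,x)$ with $q>0$, the point $(\lambda q,\lambda x)$ lies in $G$ for small $\lambda$. Since $\eta$ is arbitrary, $\lambda^{-1}\Pi(\lambda q,\lambda x)\to|x|^2/(2q)$. So each point of the future light cone with $q>0$ is a limit of points of $\lambda^{-1}\Sigma$. As $u$ is $1$-Lipschitz, this means that $u(\lambda\xi)/\lambda\to|\xi|$.
\end{proof}

\subsection{Optimality of the exponent.}

\begin{proof}[Proof of the last assertion of Theorem \ref{thm:segment}]
We take boundary values from the model for the longer segment $L^*=\{x=0,\ q=0,\ 0\leq p\leq2\ell\}$. This model is $p=\theta^*(q,x):=2\theta(2q,x)$, the image of $p=\theta$ under a boost. Off the axis, $\alpha(\theta)=\frac12\alpha(\theta^*/2)$. Since $(p\alpha)'=(ff'-pN)/f^2<0$, we have $\frac12\alpha(p/2)>\alpha(p)$ on $(0,\ell)$. It follows that $\theta^*>\theta$ everywhere except on the positive $q$-axis. There $\theta^*=\theta$ and $\psi^-<0$. We can therefore choose $M\in(0,1]$ and then $\varepsilon_1>0$ such that
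\begin{equation}\label{eq:data}
\Pi^*:=\theta^*-\varepsilon_1q>\theta+M\psi^-\qquad\text{on }\partial\cD .
\end{equation}

Let $\Gamma^*$ be the closure of $\{p=\Pi^*\}$; it is obtained by adding $L^*$. Along a line $x=x(q)$ which misses the origin, $B\geq0$ gives $d\theta^*/dq\leq\frac12|dx/dq|^2$. Integrating this inequality and passing to limits, we obtain
\[
\langle X-X',X-X'\rangle\geq2\varepsilon_1(q-q')^2\qquad(X,X'\in\Gamma^*).
\]
If $q=q'$, the left hand side is $|x-x'|^2$. So $\Gamma^*$ is achronal, and two distinct points of it are lightlike separated only if both lie on $L^*$. On a vertical line with $x\neq0$, the continuous function $p-\Pi^*$ runs from $-\infty$ to $\infty$. Thus the closed achronal set $\Gamma^*$ has dense projection, and it is the graph of a $1$-Lipschitz function $u^*$ on $\R^n$.

Let $\Omega$ be the projection of $\Gamma^*\cap\{(q,x)\in\cD\}$. It is a bounded open set containing the projection of $L^*$. Let $u$ be given by Fact \ref{fact:BS} for $\Omega\setminus I$ and $u^*$. Lightlike separated boundary points both lie on $L$, so there are no exceptional segments, and $u$ is maximal on $\Omega\setminus I$. Its graph $\Sigma$ over $\Omega$ satisfies the assumptions of Theorem \ref{thm:segment} with $S=I$.

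Linear functions are harmonic on $\Sigma\setminus L$, so $(q,x)$ stays in the convex set $\overline\cD$ on $\Sigma$. By achronality it vanishes only on $L$. The function $p-\theta-M\psi^-$ on $\Sigma\setminus L$ is positive over $\partial\Omega$ by \eqref{eq:data}, and tends to zero at $L$ by Lemma \ref{lem:blowup}. By Lemma \ref{lem:touch} and \eqref{eq:signs} it is non-negative. Near an interior point of $L$ we have $f(\theta)\geq c$, and hence $\Pi-\theta\geq M\psi^-\geq c|x|^\gamma$. Since $\alpha'<0$, the assertion follows from \eqref{eq:UU0} and \eqref{eq:uU}.
\end{proof}

This also completes the proof of Theorem \ref{thm:3}.

\begin{remark}\label{rem:fail}
In this example the remainder in \eqref{eq:expansion} is comparable to $|x|^{2+\gamma}$ along every ray orthogonal to $I$ at an interior point. A continuous subanalytic function of one variable has a Puiseux expansion, whose exponents are rational. So for $n\geq3$ the hypersurface is not subanalytic at any interior point of $L$. In particular, it is not locally the image of a proper real analytic map, and no change of parameters like the one in \cite{AF} can exist. For $n=2$ we have $2+\gamma=3$, in agreement with the analytic extension of each side of $L$ obtained in \cite{AF}.
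\end{remark}

\section{Construction of periodic maximal hypersurfaces}\label{sec:4}

Theorem \ref{thm:1} allows us to build periodic examples by repeated reflection, as is done for surfaces in \cite[Section 3]{AF}. A \emph{maximal map} is a smooth map from an $n$-manifold to $\LL^{n+1}$ which is a maximal immersion on an open dense set.

\begin{proposition}
Let $\Lambda\subset\R^n$ be a lattice, and let $A=(a,h)\in\LL^{n+1}$ satisfy $0<h<{\rm dist}(a,\Lambda)$. Then there is a proper real analytic maximal map from a connected manifold, whose image is invariant under the lattice $\Lambda\oplus2\mathbb ZA$ of rank $n+1$ and whose singular values are the shrinking singularities $\Lambda\oplus\mathbb ZA$.
\end{proposition}

\begin{proof}
\textbf{Step 1.} Maximize the area over a fundamental domain among the $\Lambda$-periodic $1$-Lipschitz functions with $u(0)=0$ and $u(a)=h$. This class is non-empty and compact, and the area is upper semicontinuous, so a maximizer $u$ exists. By truncation we may assume $0\leq u\leq h$. Let $S=\Lambda\cup(a+\Lambda)$, and apply Fact \ref{fact:BS} on small balls outside $S$. If $u$ is not maximal near some point outside $S$, then a lightlike line segment passes over that point, and it extends in both directions until it reaches a point over $S$. It does reach such points, since $u$ is bounded. Then its projection has length $h$ and joins $\Lambda$ to $a+\Lambda$, which is impossible. Hence $u$ is maximal outside $S$. By the strong maximum principle, $0<u<h$ there, and no point of $S$ is removable. By Fact \ref{fact:E}, all of them are shrinking singularities in all directions.

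\textbf{Step 2.} Let $\Sigma$ be the graph of $u$, and put $\Sigma_{2k}=\Sigma+2kA$ and $\Sigma_{2k-1}=-\Sigma+2kA$ for $k\in\mathbb Z$. Then $\Sigma_j\subset\{jh\leq t\leq(j+1)h\}$. Consecutive sheets meet only at singular points, and by periodicity the symmetry at each of these points exchanges them. Replace each singular point by a copy of $S^{n-1}$, with the coordinates $(r,\omega)$ of Theorem \ref{thm:1}. This makes $\bigcup_j\Sigma_j$ the image of a real analytic maximal map with the stated properties.
\end{proof}

\section{Concluding remarks and a future problem}\label{sec:5}

For $n\geq3$, the Born-Infeld potential of charges $e_1,\dots,e_k$ at points $a_1,\dots,a_k$ is the $1$-Lipschitz function $u$, vanishing at infinity, which minimizes
\[
\int_{\R^n}\Big(1-\sqrt{1-|Du|^2}\Big)\,d\xi-\sum_{j=1}^ke_ju(a_j);
\]
see \cite{BDP}. As in Step 1 above, it is maximal outside the charges and those segments between charges over which its graph is lightlike. Our results therefore apply for all positions, signs and sizes of the charges. The potential is locally of class $C^{2,\gamma}$ in $\R^n\setminus\{a_1,\dots,a_k\}$. At each charge it is either of class $C^{2,\gamma}$ or, up to sign and an additive constant, has the convergent expansion of Theorem \ref{thm:1} in all but finitely many directions. In the physical dimension $n=3$ we have $\gamma=(\sqrt{21}-3)/2$, and the expansion is $r-r^5\Phi(r^4,\omega)$.

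The point symmetry in Theorem \ref{thm:1} depends on the symmetry of $\LL^{n+1}$, but one may expect the analyticity to be more general. The results of \cite{B2} and \cite{GJM} suggest the following problem.

\begin{question}
Let a spacelike hypersurface with real analytic prescribed mean curvature in a real analytic spacetime of dimension at least four have a conelike isolated singularity. Does it extend real analytically through that point in geodesic polar coordinates?
\end{question}

\appendix
\section{Proofs of Lemmas \ref{lem:holder} and \ref{lem:iso}}\label{app}

Condition \eqref{eq:class} gives
\begin{equation}\label{eq:powers}
\cL(s^{-1})\leq0,\qquad\cL(s^\nu)\geq\nu\Lambda_0^{-1}s^{\nu-2}\qquad(0<\nu<1).
\end{equation}
Adding $\varepsilon/s$ and letting $\varepsilon\to0$, we see that bounded supersolutions obey the minimum principle without any boundary condition on $\{s=0\}$.

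\begin{proof}[Proof of Lemma \ref{lem:holder}]
Let $\psi=1-4|y|^2+(s-\delta)/(4\delta)$. Since $b^0\geq2/\Lambda_0$, we can fix $\delta=\delta(m,\Lambda_0)\leq1/4$ so that $\cL\psi\geq0$ on $Z_1$. For $s\leq\delta$ we have $\psi\leq1$, with $\psi\leq0$ on $\{|y|=1/2\}$ and $\psi\geq1/2$ on $Z_\delta$.

Write $o(\rho)=\osc_{Z_\rho}\phi$. Replacing $\phi$ by $\phi-\inf\phi$ or by $\sup\phi-\phi$, we may assume that $0\leq\phi\leq o(1)$ and $\phi(\delta,0)\geq o(1)/2$. The Krylov-Safonov Harnack inequality \cite[Theorems 9.20 and 9.22]{GT} gives
\[
\phi\geq c_0\,o(1)-CA\qquad\text{on }\{s=\delta,\ |y|\leq1/2\},
\]
where $c_0\in(0,1)$ depends only on $m$ and $\Lambda_0$. By \eqref{eq:powers}, the function
\[
\phi+CA+\nu^{-1}\Lambda_0A(1-s^\nu)-c_0\,o(1)\,\psi
\]
is a bounded supersolution on $(0,\delta)\times\BB_{1/2}$. It is non-negative on the top and on the lateral boundary, and hence everywhere. Thus $o(\delta)\leq(1-c_0/2)\,o(1)+CA$. The class \eqref{eq:class} is invariant under dilations, so
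\[
o(\delta\rho)\leq(1-c_0/2)\,o(\rho)+CA\rho^\nu\qquad(0<\rho\leq1).
\]
Choose $\nu_0\in(0,1)$ with $\delta^{\nu_0}>1-c_0/2$. Iteration gives the assertion.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:iso}]
The operator is bounded by \eqref{eq:norms} and injective by the minimum principle. Given $h\in Y$, solve $\cL\phi_\varepsilon=h$ on $[\varepsilon,s_0]\times\mathbb T$ with zero boundary values. By \eqref{eq:powers}, $|\phi_\varepsilon|\leq C\|h\|_Y(s_0^\nu-s^\nu)$. By Schauder estimates, a subsequence converges as $\varepsilon\to0$ to a solution $\phi$ with $\phi(s_0,\cdot)=0$ and $|\phi|\leq Cs_0^\nu\|h\|_Y$. Lemma \ref{lem:holder}, rescaled to the translates of $Z_{s_0}$ in $y$, shows that the oscillation of $\phi$ on each translate of $Z_\rho$ is at most $C\rho^\nu\|h\|_Y$ for $\rho\leq s_0$. For $s\leq s_0/4$, apply the rescaled interior Schauder estimate to $\phi$ minus a constant. For $s\geq s_0/4$, apply the rescaled estimate up to the boundary $\{s=s_0\}$ to $\phi$ itself. Together they give $\|\phi\|_{E_0}\leq C\|h\|_Y$, with $C$ independent of $s_0$.
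\end{proof}

\begin{thebibliography}{99}

\bibitem{AF} S. Akamine and H. Fujino, \emph{Reflection principle for lightlike line segments on maximal surfaces}, Ann. Global Anal. Geom. \textbf{59} (2021); arXiv:2002.07978.

\bibitem{An} S. B. Angenent, \emph{Nonlinear analytic semiflows}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{115} (1990), 91--107.

\bibitem{BG} M. S. Baouendi and C. Goulaouic, \emph{Singular nonlinear Cauchy problems}, J. Differential Equations \textbf{22} (1976), 268--291.

\bibitem{B1} R. Bartnik, \emph{Regularity of variational maximal surfaces}, Acta Math. \textbf{161} (1988), 145--181.

\bibitem{B2} R. Bartnik, \emph{Isolated singular points of Lorentzian mean curvature hypersurfaces}, Indiana Univ. Math. J. \textbf{38} (1989), 811--827.

\bibitem{BS} R. Bartnik and L. Simon, \emph{Spacelike hypersurfaces with prescribed boundary values and mean curvature}, Comm. Math. Phys. \textbf{87} (1982), 131--152.

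\bibitem{BDP} D. Bonheure, P. d'Avenia and A. Pomponio, \emph{On the electrostatic Born-Infeld equation with extended charges}, Comm. Math. Phys. \textbf{346} (2016), 877--906.

\bibitem{BH} M. Bordemann and J. Hoppe, \emph{The dynamics of relativistic membranes. Reduction to 2-dimensional fluid dynamics}, Phys. Lett. B \textbf{317} (1993), 315--320.

\bibitem{BIMM} J. Byeon, N. Ikoma, A. Malchiodi and L. Mari, \emph{Existence and regularity for prescribed Lorentzian mean curvature hypersurfaces, and the Born-Infeld model}, Ann. PDE \textbf{10} (2024); arXiv:2112.11283.

\bibitem{CWZ} H. Chen, Y. Wang and F. Zhou, \emph{Maximal hypersurfaces with prescribed light-like cones in Lorentz-Minkowski space}, arXiv:2604.07866.

\bibitem{DM} C. De Filippis and G. Mingione, \emph{Light rays of Lorentzian graphs and the Born-Infeld model}, arXiv:2609.25449.

\bibitem{E} K. Ecker, \emph{Area maximizing hypersurfaces in Minkowski space having an isolated singularity}, Manuscripta Math. \textbf{56} (1986), 375--397.

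\bibitem{EPS} J. Escher, J. Pr\"uss and G. Simonett, \emph{Analytic solutions for a Stefan problem with Gibbs-Thomson correction}, J. Reine Angew. Math. \textbf{563} (2003), 1--52.

\bibitem{FLS} I. Fern\'andez, F. J. L\'opez and R. Souam, \emph{The space of complete embedded maximal surfaces with isolated singularities in the 3-dimensional Lorentz-Minkowski space}, Math. Ann. \textbf{332} (2005), 605--643.

\bibitem{GJM} J. A. G\'alvez, A. Jim\'enez and P. Mira, \emph{Isolated singularities of the prescribed mean curvature equation in Minkowski 3-space}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{35} (2018); arXiv:1703.02368.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic partial differential equations of second order}, 2nd ed., Springer, 1983.

\bibitem{KY} Y. W. Kim and S.-D. Yang, \emph{Prescribing singularities of maximal surfaces via a singular Bj\"orling representation formula}, J. Geom. Phys. \textbf{57} (2007), 2167--2177.

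\bibitem{Kl} V. A. Klyachin, \emph{On asymptotic properties of maximal tubes and bands in a neighborhood of an isolated singularity in Minkowski space}, Siberian Math. J. \textbf{43} (2002), 56--67.

\bibitem{KM1} V. A. Klyachin and V. M. Miklyukov, \emph{Maximal tubular hypersurfaces in Minkowski space}, Math. USSR-Izv. \textbf{38} (1992), 203--213.

\bibitem{KM2} V. A. Klyachin and V. M. Miklyukov, \emph{Geometric structure of tubes and bands of zero mean curvature in Minkowski space}, Ann. Acad. Sci. Fenn. Math. \textbf{28} (2003), 239--270.

\bibitem{Ko} O. Kobayashi, \emph{Maximal surfaces with conelike singularities}, J. Math. Soc. Japan \textbf{36} (1984), 609--617.

\end{thebibliography}

\end{document}
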